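# Rectification of cartesian closed homotopy theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the ∞-category of cartesian closed presentable ∞-categories and product-preserving left adjoints is obtained from the category of cartesian combinatorial model categories and product-preserving left Quillen functors by inverting the Quillen equivalences. More precisely, every small diagram of such ∞-categories has a weakly contractible ∞-category of strict models. No properness, tractability or simplicial enrichment is assumed.

## Preface

A model category is usually chosen for what can be done strictly inside it. In the theory of higher categories, one wants the direct product and its internal Hom to have a homotopical meaning. This is the *cartesian* condition of Rezk [Rez] and Simpson [Sim]. One would then like to know that the choice of a cartesian model doesn't matter. An arbitrary Quillen equivalence says little about this, since it need not respect products.

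Without products the question is well understood. Dugger [Dug] showed that every combinatorial model category has a presentation by simplicial presheaves. Pavlov [Pav] proved that combinatorial model categories, localized at the Quillen equivalences, give exactly the presentable ∞-categories. For a general tensor product, Nikolaus and Sagave [NS] constructed symmetric monoidal model categories presenting any given presentably symmetric monoidal ∞-category or functor. The full symmetric monoidal comparison, conjectured by Pavlov, was recently proved by Arakawa [Ark].

The cartesian case falls between these results. Pavlov's paper compares cartesian model categories with cartesian closed presentable ∞-categories, but its morphisms are arbitrary left Quillen functors. Arakawa's theorem has the right morphisms, but it allows zigzags through model categories whose tensor product is only weakly equivalent to the direct product. Localization does not in general commute with passage to a full subcategory, so the theorem cannot simply be restricted. To our knowledge the following question has remained open:

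*Do cartesian model categories, with the left Quillen functors which preserve products, have the same homotopy theory as cartesian closed presentable ∞-categories?*

We show that they do. Theorem 6.1 says more: any small diagram of cartesian closed presentable ∞-categories can be made strict, in a way which is unique up to a contractible space of choices. In particular, two cartesian combinatorial model categories which are Quillen equivalent in any way at all are joined by a zigzag of product-preserving left Quillen equivalences between cartesian model categories.

The plan of choosing small subcategories and passing to presheaves is that of Dugger and Pavlov. The difficulty is that Dugger's presentation cannot be made to preserve products, already for the Joyal model structure (Proposition 5.1). We therefore construct a different presentation, by presheaves of sets whose cofibrations are generated by the intervals of the given model category. This uses ideas from the Grothendieck–Cisinski theory of test categories [Ci1], and a cubical form of the singular functor of Morel and Voevodsky [MV].

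Sections 1 and 2 collect the preliminaries. Section 3 shows that cartesian closed ∞-categories can be given by generators and relations, with an ordinary category of generators. Section 4 associates a model category to such data, and Section 5 goes in the other direction. The theorem is proved in Section 6 and applied to higher categories in Section 7.

## 1. Cartesian model categories

We fix three nested universes and speak of small, large and very large objects. Localizations are always meant in the ∞-categorical sense. We write $\mathcal S$ for the ∞-category of small spaces and $P(B)=\mathrm{Fun}(B^{op},\mathcal S)$. The terminal object is $*$. The pushout-product of $f:K\to L$ and $g:K'\to L'$ is

$$f\,\square\, g:\ (K\times L')\sqcup_{K\times K'}(L\times K')\longrightarrow L\times L'.$$

**Definition 1.1.** A *cartesian model category* is a combinatorial model category $M$ such that:

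- (C1) the functor $X\times -$ preserves small colimits, for every $X$;
- (C2) the object $*$ is cofibrant;
- (C3) if $f,g$ are cofibrations then $f\square g$ is a cofibration, which is trivial if $f$ or $g$ is.

A *cartesian Quillen functor* is a left Quillen functor preserving finite products.

Let $\mathbf{Cart}$ be the ordinary category of cartesian model categories and cartesian Quillen functors. Let $\mathbf{Cart}_2$ be the $(2,1)$-category obtained by including natural isomorphisms. Let $\mathbf{Pr}^\times$ be the ∞-category of cartesian closed presentable ∞-categories, with the functors preserving small colimits and finite products.

For a combinatorial model category $M$, let $\gamma:M^c\to M_\infty$ be the localization of its subcategory of cofibrant objects. We use the following standard facts, for which see [HA, §1.3.4] and [Ci2, Chapter 7].

- (M1) The ∞-category $M_\infty$ is presentable, and is also the localization of $M$. Only weak equivalences become invertible in it. A left Quillen functor $G$ induces a colimit-preserving functor $G_\infty$, which is an equivalence exactly when $G$ is a Quillen equivalence.
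- (M2) The functor $\gamma$ preserves coproducts, pushouts along cofibrations, and transfinite compositions of cofibrations. Products of fibrant objects remain products in $M_\infty$.
- (M3) For a small category $D$, the localization of $\mathrm{Fun}(D,M)$ at the objectwise weak equivalences is $\mathrm{Fun}(D,M_\infty)$. The classifying space of the subcategory of objectwise weak equivalences is $\mathrm{Map}(D,M_\infty)$.

Suppose $M$ is cartesian. Given cofibrant $X,Y$, choose trivial cofibrations to fibrant objects $X',Y'$. By (C3), the map $X\times Y\to X'\times Y'$ is a trivial cofibration between cofibrant objects. Hence $\gamma$ preserves finite products. The functor $X\times-$ is left Quillen, so $M_\infty$ is cartesian closed. We obtain a functor

$$U:\mathbf{Cart}_2\longrightarrow \mathbf{Pr}^\times,\qquad M\longmapsto M_\infty,$$

and we use the same letter for its restriction to $\mathbf{Cart}$.

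Recall that a combinatorial model category is *tractable* if its cofibrations and its trivial cofibrations have generating sets with cofibrant domains. It suffices to check this for the cofibrations [Bar, Corollary 2.7].

**Remark 1.2.** A left adjoint from a tractable model category to a model category is left Quillen as soon as it preserves cofibrations and weak equivalences between cofibrant objects. Indeed, it then sends the generating trivial cofibrations to trivial cofibrations.

## 2. Some category theory

It will be convenient to keep track of spaces of diagrams, and not only of localizations. A *relative ∞-category* is an ∞-category $\mathcal A$ with a subcategory of weak equivalences containing all the equivalences. For a small ordinary category $D$, let $\mathrm{Fun}(D,\mathcal A)^w$ be the ∞-category of diagrams and objectwise weak equivalences. Denote its classifying space by $\mathfrak M_D(\mathcal A)$.

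Say that a functor preserving weak equivalences is a *strong equivalence* if it induces an equivalence on $\mathfrak M_D$ for every $D$. This notion has the following properties.

- (S1) If two functors are joined by a zigzag of natural weak equivalences, and one is a strong equivalence, then so is the other.
- (S2) If $gf$ and $hg$ are strong equivalences, then so are $f$, $g$ and $h$.
- (S3) A strong equivalence induces an equivalence of localizations.

The first holds because natural transformations induce homotopies of classifying spaces. The second is inherited from equivalences of spaces. The third follows from Mazel-Gee's theorem that the localization of $\mathcal A$ is the ∞-category generated by the simplicial space $[n]\mapsto\mathfrak M_{[n]}(\mathcal A)$ [MG, Theorem 3.8].

The next definition is a variant of the condition in Hinich's key lemma [Hi1], [Hi2]. For $p:\mathcal A\to\mathcal B$ and $\sigma:D\to\mathcal B$, let $\mathrm{Lift}_p(\sigma)$ be the fiber over $\sigma$ of $\mathrm{Fun}(D,\mathcal A)\to\mathrm{Fun}(D,\mathcal B)$.

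**Definition 2.1.** The functor $p$ is *rectifying* if $\mathrm{Lift}_p(\sigma)$ is weakly contractible for every small ordinary category $D$ and every $\sigma:D\to\mathcal B$.

**Lemma 2.2.**

(a) *Give $\mathcal B$ the equivalences as weak equivalences, and $\mathcal A$ their preimages. Then $p$ is rectifying if and only if it is a strong equivalence. In this case $p$ is a localization.*

(b) *A base change of a rectifying functor is rectifying.*

(c) *Give $\mathcal B$ any subcategory of weak equivalences, and $\mathcal A$ its preimage. If $p$ is rectifying then it is a strong equivalence.*

(d) *For a combinatorial model category $M$, the functor $M\to M_\infty$ is rectifying.*

*Proof.* In (a), the ∞-category $\mathrm{Fun}(D,\mathcal A)^w$ lies over the ∞-groupoid $\mathfrak M_D(\mathcal B)=\mathrm{Map}(D,\mathcal B)$, with fibers $\mathrm{Lift}_p(\sigma)$. An ∞-category over an ∞-groupoid is the colimit of its fibers. So the fibers of $\mathfrak M_D(p)$ are the classifying spaces of the $\mathrm{Lift}_p(\sigma)$. The last assertion follows from (S3).

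Part (b) holds because base change doesn't alter the ∞-categories of lifts.

For (c), note that $\mathrm{Fun}(D,p)$ is rectifying, as one sees by considering diagrams indexed by $D'\times D$. The functor $\mathrm{Fun}(D,\mathcal A)^w\to\mathrm{Fun}(D,\mathcal B)^w$ is a base change of it. It is therefore a localization, and so induces an equivalence of classifying spaces.

Part (d) follows from (a), (M1) and (M3). ∎

**Corollary 2.3.** *The functor $\mathbf{Cart}\to\mathbf{Cart}_2$ is rectifying.*

*Proof.* Apply (d), in the next universe, to the canonical model structure on the category $\mathbf{CAT}$ of large categories. Its localization is the $(2,1)$-category $\mathbf{CAT}_2$. Cartesian model structures can be transported along equivalences of categories, and a functor isomorphic to a cartesian Quillen functor is again one. Thus $\mathbf{Cart}\simeq\mathbf{CAT}\times_{\mathbf{CAT}_2}\mathbf{Cart}_2$, and (b) applies. ∎

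## 3. Generators and relations

This section takes place entirely among ∞-categories. Let $B$ be small and $C$ presentable. A functor $j:B\to C$ extends to a colimit-preserving functor $\Lambda_j:P(B)\to C$. Recall that $j$ is *dense* if the right adjoint of $\Lambda_j$ is fully faithful. In that case we think of $B$ as the generators, and of the maps inverted by $\Lambda_j$ as the relations. Every presentable ∞-category has a small dense full subcategory.

**Lemma 3.1.**

(a) *If $j$ is dense, and $u:B'\to B$ induces a fully faithful restriction $u^*:P(B)\to P(B')$, then $ju$ is dense. This applies when $u$ is a localization.*

(b) *A small full subcategory of $C$ containing a dense full subcategory is dense.*

(c) *If $B$ has finite products, $j$ preserves them and $C$ is cartesian closed, then $\Lambda_j$ preserves finite products.*

*Proof.* Part (a) is immediate. For (b), let $i:B\subset B'$ with $B$ dense. For $X\in C$, density says that the presheaf $\mathrm{Map}(-,X)$ on $B'$ is the right Kan extension of its restriction to $B$. So $C\to P(B')$ is the composition of $C\to P(B)$ with $i_*$, and both are fully faithful.

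In (c), the terminal presheaf is representable. The map $\Lambda_j(X\times Y)\to\Lambda_jX\times\Lambda_jY$ is an equivalence on representables, and both sides preserve colimits in each variable. ∎

Let $\mathrm{Cat}_\infty^\times$ be the ∞-category of small ∞-categories with finite products, and functors preserving them.

**Definition 3.2.** A *presentation* is a dense functor $j:B\to C$ preserving finite products, with $B\in\mathrm{Cat}_\infty^\times$ and $C\in\mathbf{Pr}^\times$. A morphism $(u,G):j\to j'$ is a commutative square with $u$ in $\mathrm{Cat}^\times_\infty$ and $G$ in $\mathbf{Pr}^\times$. It is a *weak equivalence* if $G$ is an equivalence.

Denote the resulting relative ∞-category by $\mathcal P$, with source and target functors $s:\mathcal P\to\mathrm{Cat}_\infty^\times$ and $t:\mathcal P\to\mathbf{Pr}^\times$. Since $C$ is a localization of $P(B)$, restriction along $j$ is fully faithful on colimit-preserving functors. Hence $G$ is determined by $u$: on mapping spaces, $s$ is an inclusion of components.

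**Proposition 3.3.** *The functor $t:\mathcal P\to\mathbf{Pr}^\times$ is rectifying.*

*Proof.* Let $\sigma=(C_d)_{d\in D}$ be a diagram. A lift is a natural family of presentations $B_d\to C_d$. Let $\mathcal Q\subset\mathrm{Lift}_t(\sigma)$ be the full subcategory of families of fully faithful functors. If $B$ is any lift and $B'\in\mathcal Q$, then $\mathrm{Map}(B,B')$ is contractible when the image of each $B_d$ lies in $B'_d$, and is empty otherwise. So $\mathcal Q$ and the comma categories $B/\mathcal Q$ are posets.

Any small sets of objects of the $C_d$ are contained in a member of $\mathcal Q$. To see this, add a small dense subcategory of each $C_d$, and close up under finite products and the transition functors in countably many steps. The result is dense by Lemma 3.1(b).

Thus $\mathcal Q$ and all the $B/\mathcal Q$ are directed, hence weakly contractible. By Quillen's Theorem A [HTT, 4.1.3.1], so is $\mathrm{Lift}_t(\sigma)$. ∎

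We now want the generators to form an ordinary category. Let $\Pi:\mathrm{Cat}_\infty\to\mathrm{Cat}_\infty^\times$ be the functor which freely adjoins finite products. The opposite of $\Pi H$ is the full subcategory of $\mathrm{Fun}(H,\mathcal S)$ on the finite coproducts of corepresentables. If $H$ is an ordinary category then these functors are set-valued, so $\Pi H$ is ordinary too.

**Lemma 3.4.** *Suppose $\ell:H\to B$ is a localization and $B\in\mathrm{Cat}_\infty^\times$. Let $\pi:\Pi H\to B$ be the product-preserving extension of $\ell$. Then $\pi^*:P(B)\to P(\Pi H)$ is fully faithful.*

*Proof.* Consider first the adjunction $(\pi_!,\pi^*)$ on covariant functors to $\mathcal S$. The product-preserving functors form the closure of the corepresentables under sifted colimits [HTT, §5.5.8]. So both $\pi_!$ and $\pi^*$ carry product-preserving functors to product-preserving functors. On these subcategories $\pi^*$ is the restriction

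$$\mathrm{Fun}^\times(B,\mathcal S)\longrightarrow\mathrm{Fun}^\times(\Pi H,\mathcal S)\simeq\mathrm{Fun}(H,\mathcal S),$$

which is fully faithful because $\ell$ is a localization. The counit is therefore an equivalence at each functor $\mathrm{Map}(b,-)$. This says that

$$\int^{a\in\Pi H}\mathrm{Map}(b,\pi a)\times\mathrm{Map}(\pi a,b')\longrightarrow\mathrm{Map}(b,b')$$

is an equivalence for all $b,b'$. The same map is the counit of the adjunction on presheaves, taken at the representable $b'$ and evaluated at $b$. Since $\pi_!\pi^*$ preserves colimits, that counit is an equivalence at every presheaf. ∎

Let $\mathcal P_1\subset\mathcal P$ be the full subcategory of presentations whose source is equivalent to an ordinary category. It is a $(2,1)$-category.

**Proposition 3.5.** *The functor $t:\mathcal P_1\to\mathbf{Pr}^\times$ is a strong equivalence.*

*Proof.* By Proposition 3.3 it suffices to treat the inclusion $\iota:\mathcal P_1\to\mathcal P$. Use the localization $\mathrm{sSet}\to\mathrm{Cat}_\infty$ of the Joyal model structure, and the source functor, to form

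$$\widetilde{\mathcal P}=\mathrm{sSet}\times_{\mathrm{Cat}_\infty}\mathcal P,\qquad \widetilde{\mathcal P}_1=\mathrm{sSet}\times_{\mathrm{Cat}_\infty}\mathcal P_1 .$$

Pull back the weak equivalences along the projections $q:\widetilde{\mathcal P}\to\mathcal P$ and $q_1:\widetilde{\mathcal P}_1\to\mathcal P_1$. These projections are strong equivalences by Lemma 2.2.

For a simplicial set $K$, let $\Delta_K$ be its category of simplices. The last vertex map from the nerve of $\Delta_K$ to $K$ is natural in $K$, and becomes a localization in $\mathrm{Cat}_\infty$ [Ci2, 7.3.15]. For $(K,j)\in\widetilde{\mathcal P}$ it extends by adjunction to a natural functor $\pi:\Pi\Delta_K\to K$. By Lemmas 3.4 and 3.1(a), the composition $j\pi$ is a presentation.

We get a functor $T:\widetilde{\mathcal P}\to\mathcal P_1$ with $T(K,j)=j\pi$, and $\pi$ is a natural weak equivalence $\iota T\to q$. As $\mathcal P_1$ is full in $\mathcal P$, it restricts to a natural weak equivalence $T|_{\widetilde{\mathcal P}_1}\to q_1$. Now apply (S1) and (S2) to

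$$\widetilde{\mathcal P}_1\longrightarrow\widetilde{\mathcal P}\xrightarrow{\ T\ }\mathcal P_1\xrightarrow{\ \iota\ }\mathcal P. \qquad ∎$$

## 4. Model structures on presheaf categories

Fix a presentation $j:A\to C$ with $A$ a small ordinary category. We shall need several model structures attached to $j$, differing in their cofibrations, so we construct them all at once.

Let $\mathrm{PSh}(A)\subset\mathrm{sPSh}(A)$ be the categories of presheaves of sets and of simplicial sets, and let $y$ be the Yoneda embedding. Put

$$\lambda:\ \mathrm{sPSh}(A)\longrightarrow P(A)\xrightarrow{\ \Lambda_j\ }C,$$

and let $W_j$ be the class of maps inverted by $\lambda$. Both arrows are localizations, so $\lambda$ identifies $C$ with the localization of $\mathrm{sPSh}(A)$ at $W_j$.

The functor $\lambda$ preserves finite products, coproducts, filtered colimits, and pushouts along monomorphisms. For the first arrow this is checked objectwise, and for the second we use Lemma 3.1(c).

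The maps inverted by $\Lambda_j$ are generated by a small set [HTT, 5.5.4.16]. So $W_j$ is the class of weak equivalences of a combinatorial left Bousfield localization of the injective model structure. In particular it is accessible and accessibly embedded in the category of arrows [Bar, Proposition 2.5]. The same holds for its preimage in $\mathrm{PSh}(A)$, which we also denote by $W_j$.

For a set of maps $J$, let $\mathrm{inj}(J)$ be the class of maps with the right lifting property against $J$. Let $\mathrm{cof}(J)$ be the class of retracts of relative $J$-cell complexes.

**Lemma 4.1.** *Let $\mathcal E$ be $\mathrm{PSh}(A)$ or $\mathrm{sPSh}(A)$. Let $J$ be a set of monomorphisms of $\mathcal E$ such that:*

- *(J1) $\emptyset\to X$ is in $\mathrm{cof}(J)$ whenever $X$ is $*$ or the domain of a map in $J$;*
- *(J2) $f\square g\in\mathrm{cof}(J)$ for all $f,g\in J$;*
- *(J3) $\mathrm{inj}(J)\subset W_j$.*

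*Then $\mathcal E$ is a tractable left proper cartesian model category, with cofibrations $\mathrm{cof}(J)$ and weak equivalences $W_j$.*

*Proof.* Smith's theorem [Bar, Proposition 2.2] gives a combinatorial model structure under three hypotheses. First, $W_j$ must be accessible, accessibly embedded, and closed under retracts and 2-out-of-3. This has been noted or is clear. Second, $\mathrm{inj}(J)\subset W_j$, which is (J3). Third, $\mathrm{cof}(J)\cap W_j$ must be closed under pushouts and transfinite compositions. This follows from the properties of $\lambda$, since $\mathrm{cof}(J)$ consists of monomorphisms.

Left properness follows in the same way. Condition (J1) gives tractability and (C2), and (C1) holds in any presheaf category. By (J2) and (C1), cofibrations are closed under pushout-products.

Finally, suppose $f$ is a trivial cofibration and $g:K\to L$ is a cofibration. Since $\lambda$ preserves products, $f\times K$ and $f\times L$ are monomorphisms in $W_j$. The map $f\times L$ is a pushout of $f\times K$ followed by $f\square g$. So $f\square g\in W_j$. ∎

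Taking for $J$ a generating set of the monomorphisms gives the *injective* structure on $\mathrm{sPSh}(A)$, with weak equivalences $W_j$. Another choice is

$$J_{\rm proj}=\{\,ya\times\partial\Delta^n\to ya\times\Delta^n\ :\ a\in A,\ n\ge 0\,\}.$$

Conditions (J1) and (J2) hold because the representables are closed under finite products. Condition (J3) holds because $\mathrm{inj}(J_{\rm proj})$ consists of the objectwise trivial fibrations. Denote this model category by $R(j)$.

**Proposition 4.2.** *The construction $R$ is a functor $\mathcal P_1\to\mathbf{Cart}_2$, and $UR\simeq t$.*

*Proof.* Left Kan extension makes $A\mapsto\mathrm{PSh}(A)$ a pseudofunctor, and therefore also $A\mapsto\mathrm{sPSh}(A)$. Consider a morphism $(u,G):j\to j'$. The functor $u_!$ preserves finite products, by the argument of Lemma 3.1(c) applied in each simplicial degree.

It is left Quillen for the unlocalized projective structures. Its derived functor $P(A)\to P(A')$ preserves colimits and extends $u$. Hence $\lambda' u_!\simeq G\lambda$ on cofibrant objects, and $u_!:R(j)\to R(j')$ is left Quillen by Remark 1.2. This defines $R$.

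The Yoneda functors $A\to R(j)^c\to R(j)_\infty$ are natural in $j$. The equivalence $R(j)_\infty\simeq C$ induced by $\lambda$ identifies this composition with $j$. So we have an endofunctor of $\mathcal P_1$ over $\mathrm{Cat}_\infty^\times$, which agrees with the identity on each object. Since $s$ is an inclusion of components on mapping spaces, the space of natural transformations over $\mathrm{Cat}_\infty^\times$ from this endofunctor to the identity is a limit of contractible spaces. The identifications are therefore natural. Applying $t$ gives $UR\simeq t$. ∎

## 5. Intervals

Starting with a cartesian model category $M$, we have to connect it naturally to one of the $R(j)$. Following [Sim], an *interval* in $M$ is a factorization

$$*\sqcup *\xrightarrow{(i_0,i_1)} I\longrightarrow *$$

into a cofibration and a weak equivalence. Fibrant intervals exist by the factorization axiom. A cartesian Quillen functor takes intervals to intervals.

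### Why simplicial presheaves can't be used directly

In Dugger's theorem, the comparison is a single left Quillen equivalence from simplicial presheaves to $M$. Now the constant presheaf functor $\mathrm{sSet}\to R(j)$ is cartesian Quillen for the Kan–Quillen structure. The following example therefore shows that there need not be any cartesian Quillen functor from any $R(j)$ to $M$.

**Proposition 5.1.** *There is no cartesian Quillen functor from the Kan–Quillen model structure to the Joyal model structure.*

*Proof.* Suppose $G$ is one, and put $I=G(\Delta^1)$. It has two distinct vertices $0,1$, and its fundamental category is equivalent to a point. So there are directed paths of edges from $0$ to $1$ and from $1$ to $0$. The first contains an edge $e:0\to x$ with $x\ne0$. The second contains an edge $e':x'\to0$ with $x'\neq0$.

Apply $G$ to $\min:\Delta^1\times\Delta^1\to\Delta^1$. This gives $m:I\times I\to I$ with $m(0,-)=m(-,0)=0$, so $m(e,e')$ is an edge from $0$ to $0$.

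On the other hand, $\Delta^1\times\Delta^1$ is covered by two triangles, on each of which $\min$ is a projection. As $G$ preserves products, coproducts and epimorphisms, $m(e,e')$ must be equal to $e$ or to $e'$. This is a contradiction. ∎

### Small subcategories

Say that a small full subcategory $A_0\subset M^c$ is *admissible* if:

- (A1) it contains a terminal object, a product of any two of its objects, and a fibrant interval;
- (A2) its localization at the weak equivalences maps fully faithfully to $M_\infty$, with dense image.

Localization commutes with directed unions, and mapping spaces commute with directed colimits. Together with Lemma 3.1(b), this shows that the union of an increasing sequence of admissible subcategories is admissible.

**Lemma 5.2.** *Every small set of cofibrant objects lies in an admissible subcategory.*

*Proof.* For a small full subcategory $V\subset M^c$, write $\mathrm{Map}_V$ for the mapping spaces of its localization. Since $M^c$ is the directed union of these subcategories, $\mathrm{Map}_{M_\infty}(x,x')$ is the directed colimit of the $\mathrm{Map}_V(x,x')$.

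Fix $V$. Consider the homotopy lifting problems of the maps $S^{n-1}\to *$, for $n\geq 0$ and with $S^{-1}=\emptyset$, against the maps

$$\mathrm{Map}_V(x,x')\longrightarrow\mathrm{Map}_{M_\infty}(x,x'),\qquad x,x'\in V.$$

Up to homotopy these problems form a small set, because $M_\infty$ is locally small. By compactness, each acquires a solution after enlarging $V$. So there is a small $V^+\supset V$ in which all of them are solved. We may also suppose that $V^+$ contains a product of any two objects of $V$.

Start with the given objects, together with $*$, a fibrant interval, and representatives for a small dense subcategory of $M_\infty$. Iterate $V\mapsto V^+$ countably many times and take the union. Every lifting problem for the union comes from a finite stage, so it has a solution. Thus (A1) and (A2) hold. ∎

### A presentation by presheaves of sets

Fix an admissible $A_0\subset M^c$. The two ends of an interval need not be disjoint in $\mathrm{PSh}(A_0)$, so we add a factor to separate them. Let $\mathbf F$ be the category of the nonempty finite sets $[n]=\{0,\dots,n\}$ and all maps between them. Put

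$$A=A_0\times\mathbf F,\qquad j:A\to M_\infty,\qquad j(a,[n])=\gamma a.$$

The projection $A\to A_0$ has a fully faithful right adjoint, so it is a localization. By (A2) and Lemma 3.1(a), $j$ is a presentation. We keep the notations $\lambda$ and $W_j$ of Section 4.

For each interval $(I,i_0,i_1)$ with $I\in A_0$, put $\hat I=y(I,[1])$. The points $(i_0,0)$ and $(i_1,1)$ define a map

$$\partial_I:*\sqcup*\longrightarrow\hat I .$$

It is a monomorphism, because the two constant maps $[n]\to[1]$ are distinct. Note that $\lambda\hat I$ is terminal. Define

$$J_0=\{\,(\emptyset\to ya)\,\square\,\partial_{I_1}\square\cdots\square\,\partial_{I_n}\,\},\qquad J_1=\{\,f\,\square\,(\partial\Delta^m\to\Delta^m)\ :\ f\in J_0\,\}.$$

Here $a\in A$, the integers $n,m$ are nonnegative, and the $I_k$ run over all the intervals in $A_0$. The set $J_0$ lies in $\mathrm{PSh}(A)$. The set $J_1$ lies in $\mathrm{sPSh}(A)$, and contains both $J_0$ and $J_{\rm proj}$.

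Both sets consist of monomorphisms. The set $J_0$ is closed under pushout-products up to isomorphism, which gives (J2) for $J_0$ and for $J_1$. Given (J2), the pushout-product of two cofibrations between cofibrant objects has a cofibrant domain, so (J1) follows by induction. The set $J_1$ satisfies (J3) because it contains $J_{\rm proj}$. It remains to check (J3) for $J_0$.

**Lemma 5.3.** *We have $\mathrm{inj}(J_0)\subset W_j$.*

*Proof.* Let $I\in A_0$ be a fibrant interval. The map $I\to*$ is a trivial fibration and $I\sqcup I\to I\times I$ is a cofibration. So there is a map $c:I\times I\to I$ with $c(i_0,-)=i_0$ and $c(i_1,-)=\mathrm{id}$. Together with $\min:[1]\times[1]\to[1]$, it gives $\hat c:\hat I\times\hat I\to\hat I$ with the same properties.

For any presheaf $X$, the constant path map $X\to X^{\hat I}$ has evaluation at $0$ as a retraction. The other composition is joined to the identity by the homotopy

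$$\hat I\times X^{\hat I}\longrightarrow X^{\hat I},\qquad (\tau,\varphi)\longmapsto\varphi(\hat c(\tau,-)).$$

Since $\lambda$ preserves products and $\lambda\hat I$ is terminal, $X\to X^{\hat I}$ is in $W_j$. By induction so is $X\to X^{\hat I^n}$ for every $n$.

Let $\mathrm{Cube}$ be the category of cubes, with faces and degeneracies only. It has a terminal object, so it is weakly contractible. The presheaves $X^{\hat I^n}$ form a cubical object. Define, with the colimit taken in $P(A)$,

$$\mathrm{Sing}(X)=\operatorname*{colim}_{\mathrm{Cube}^{op}}X^{\hat I^\bullet}.$$

By the previous paragraph, $\lambda X\simeq\Lambda_j\mathrm{Sing}(X)$ naturally in $X$. The value of $\mathrm{Sing}(X)$ at $a\in A$ is the classifying space of the category of elements of the cubical set

$$X_a:\ n\longmapsto\mathrm{Hom}(ya\times\hat I^n,X).$$

Suppose $p:X\to Y$ is in $\mathrm{inj}(J_0)$. For the tensor product of cubical sets, the boundary inclusion of the $n$-cube is the $n$-fold pushout-product of that of the $1$-cube. So the lifting property of $p$ against the maps $ya\times\partial_I^{\square n}$ says that $X_a\to Y_a$ has the right lifting property against all boundary inclusions.

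By [Ci1, §8.4], cubical sets have a model structure whose cofibrations are generated by the boundary inclusions, and whose weak equivalences are detected on the classifying spaces of the categories of elements. Thus each $X_a\to Y_a$ is a weak equivalence. It follows that $\mathrm{Sing}(p)$ is an equivalence, so $p\in W_j$. ∎

Lemma 4.1 now gives two tractable left proper cartesian model categories,

$$N=(\mathrm{PSh}(A),J_0,W_j),\qquad N^\Delta=(\mathrm{sPSh}(A),J_1,W_j).$$

**Lemma 5.4.** *The inclusion $N\to N^\Delta$ and the identity $R(j)\to N^\Delta$ are cartesian Quillen equivalences. Consequently $\lambda$ induces an equivalence $N_\infty\to M_\infty$.*

*Proof.* Both functors are left adjoints preserving finite products, cofibrations and weak equivalences. The second induces the identity on localizations.

For the first, use the inclusion $\Delta\to\mathbf F$ to define a cosimplicial presheaf $E^n=y(*,[n])$. For $X\in\mathrm{sPSh}(A)$, consider the natural maps

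$$X\cong\int^n X_n\times\Delta^n\ \longleftarrow\ \int^n X_n\times E^n\times\Delta^n\ \longrightarrow\ \int^n X_n\times E^n=:r(X).$$

We claim that they are in $W_j$. Work in the injective structure of Section 4, which is cartesian. Every simplicial object is Reedy cofibrant there. A cosimplicial object is Reedy cofibrant if the equalizer of its first two coface maps is empty [BK, X.4]. This applies to $\Delta^\bullet$, $E^\bullet\times\Delta^\bullet$ and $E^\bullet$, and $\lambda$ takes all their terms to the terminal object. The coend is a left Quillen bifunctor for the Reedy structures [HTT, A.2.9.26], so the claim follows.

Thus $r:\mathrm{sPSh}(A)\to\mathrm{PSh}(A)$ preserves $W_j$, and $r(X)$ is naturally weakly equivalent to $X$. If $X$ is a presheaf of sets, then $r(X)\cong X\times\operatorname{colim}E^\bullet\cong X$, since $[0]$ is terminal in $\Delta$. So $r$ induces an inverse to the inclusion on localizations. ∎

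Let $\rho:\mathrm{PSh}(A)\to M$ be the colimit-preserving extension of $(a,[n])\mapsto a$.

**Lemma 5.5.** *The functor $\rho:N\to M$ is a cartesian Quillen equivalence, and $\lambda\simeq\gamma\rho$ on $N^c$.*

*Proof.* The functor $\rho$ preserves finite products, by (C1) and the argument of Lemma 3.1(c). It takes $\partial_I$ to the cofibration $*\sqcup*\to I$, and representables to cofibrant objects. By (C3) it takes $J_0$ to cofibrations, so it preserves all cofibrations.

The category $N^c$ is a full subcategory of $P(A)$ containing the representables. The restriction of $\lambda$ to it is therefore the left Kan extension of $j$ along $y:A\to N^c$. The equivalence $j\simeq\gamma\rho y$ then induces a natural transformation $\theta:\lambda\to\gamma\rho$ on $N^c$.

Let $\mathcal G$ be the class of cofibrant objects at which $\theta$ is an equivalence. It contains the representables and is closed under retracts. Both functors preserve finite products, coproducts, pushouts along cofibrations and transfinite compositions of cofibrations. So $\mathcal G$ is closed under these operations.

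If $f:K\to L$ is a cofibration with $K,L\in\mathcal G$, then $f\square\partial_I$ has the form

$$(K\times\hat I)\sqcup_{K\sqcup K}(L\sqcup L)\longrightarrow L\times\hat I,$$

and its source and target are again in $\mathcal G$. By induction, the sources and targets of all the maps of $J_0$ are in $\mathcal G$. Hence $\mathcal G$ contains all cell complexes, and so all cofibrant objects.

It follows that $\rho$ preserves weak equivalences between cofibrant objects. It is left Quillen by Remark 1.2, and a Quillen equivalence by Lemma 5.4. ∎

### Functoriality

Let $\mathcal M$ be the ordinary category of pairs $(M,A_0)$ with $A_0\subset M^c$ admissible. A morphism $(M,A_0)\to(M',A_0')$ is a cartesian Quillen functor $G$ with $G(A_0)\subset A_0'$. It is a weak equivalence if $G$ is a Quillen equivalence. Sending $(M,A_0)$ to $j:A_0\times\mathbf F\to M_\infty$ defines a functor $L:\mathcal M\to\mathcal P_1$ preserving weak equivalences.

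**Theorem 5.6.** *The zigzag of cartesian Quillen equivalences*

$$M\xleftarrow{\ \rho\ }N\longrightarrow N^\Delta\longleftarrow RL(M,A_0)$$

*is a zigzag of natural transformations between functors $\mathcal M\to\mathbf{Cart}_2$. Its last three terms are tractable and left proper.*

*Proof.* A morphism $G$ gives a product-preserving functor $u=G\times\mathrm{id}:A\to A'$, and acts on the last three terms by $u_!$. On underlying categories, the zigzag is pseudonatural by the universal property of $\mathrm{PSh}(A)$. In particular $\rho'u_!\cong G\rho$. We have to check that $u_!$ is left Quillen on $N$ and on $N^\Delta$.

The functor $u_!$ preserves colimits and finite products, and takes $\partial_I$ to $\partial_{GI}$ up to isomorphism. It therefore takes generating cofibrations to generating cofibrations in both cases. By Lemma 5.5, on $N^c$ we have

$$\lambda'u_!\simeq\gamma'\rho'u_!\simeq\gamma'G\rho\simeq G_\infty\lambda .$$

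So $u_!$ is left Quillen on $N$, by Remark 1.2.

In each simplicial degree, a map of $J_1$ is a coproduct of maps of $J_0$ and identities. So if $X$ is cofibrant in $N^\Delta$, each $X_n$ is cofibrant in $N$. A simplicial set is the homotopy colimit of its sets of simplices, which gives $\lambda X\simeq\operatorname{colim}_{\Delta^{op}}\lambda X_\bullet$. We obtain natural equivalences

$$\lambda'u_!X\simeq\operatorname{colim}\lambda'u_!X_\bullet\simeq\operatorname{colim}G_\infty\lambda X_\bullet\simeq G_\infty\lambda X .$$

Remark 1.2 applies again. ∎

## 6. The comparison theorem

We can now put the two constructions together.

**Theorem 6.1.** *The functor $U:\mathbf{Cart}\to\mathbf{Pr}^\times$ is rectifying. That is, for every small category $D$ and every diagram $\sigma:D\to\mathbf{Pr}^\times$, the ∞-category of strict diagrams $M:D\to\mathbf{Cart}$ provided with an equivalence $UM\simeq\sigma$ is weakly contractible. In particular, $U$ induces an equivalence*

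$$\mathbf{Cart}\,[\text{Quillen equivalences}^{-1}]\ \simeq\ \mathbf{Pr}^\times .$$

*The same holds for the full subcategories of $\mathbf{Cart}$ consisting of the model categories which are left proper, or tractable, or both.*

*Proof.* We first show that the forgetful functor $\mathcal M\to\mathbf{Cart}$ is rectifying. It is an isofibration. So the lifts of a diagram $(M_d)_{d\in D}$ form the poset of families of admissible subcategories $A_d\subset M_d^c$ which are preserved by the transition functors.

Start with any small sets of cofibrant objects of the $M_d$. Alternately add their images under the transition functors and apply Lemma 5.2. After countably many steps, the union is a family of the required kind. Hence the poset is directed, and so weakly contractible.

By Corollary 2.3 and Lemma 2.2(c), the composition $\mathcal M\to\mathbf{Cart}\to\mathbf{Cart}_2$ is a strong equivalence. Consider

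$$\mathcal M\xrightarrow{\ L\ }\mathcal P_1\xrightarrow{\ R\ }\mathbf{Cart}_2\xrightarrow{\ U\ }\mathbf{Pr}^\times .$$

All three functors preserve weak equivalences; for $R$ this follows from $UR\simeq t$. The composition $RL$ is a strong equivalence by Theorem 5.6 and (S1). The composition $UR$ is a strong equivalence by Propositions 4.2 and 3.5. By (S2), $U$ is a strong equivalence on $\mathbf{Cart}_2$, and hence on $\mathbf{Cart}$. Lemma 2.2(a) gives the conclusion.

The categories $R(j)$, $N$ and $N^\Delta$ are always tractable and left proper, and these properties are invariant under equivalence of categories with model structure. So the same proof applies to the three subcategories. ∎

**Corollary 6.2.** *Suppose $M$ and $M'$ are cartesian model categories with equivalent underlying ∞-categories. Then they are joined by a zigzag of cartesian Quillen equivalences between cartesian model categories. The zigzag can be chosen to induce any given equivalence $M_\infty\simeq M'_\infty$.*

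*Proof.* An equivalence of ∞-categories preserves products and colimits, so it lies in $\mathbf{Pr}^\times$. It makes $M$ and $M'$ into two lifts of the same object. By the theorem for $D=[0]$, the ∞-category of lifts is connected. ∎

**Corollary 6.3.** *Every subcategory of $\mathbf{Pr}^\times$ is a localization of its preimage in $\mathbf{Cart}$. This applies, for example, to the ∞-category of ∞-topoi and inverse image functors.*

*Proof.* Apply Lemma 2.2(b) and (a). ∎

In this example the strict functors preserve finite products and their derived functors are left exact. We don't claim that they preserve other finite limits strictly.

## 7. Higher categories

Several of the standard models for $(\infty,n)$-categories are cartesian. They include the iterated model category of Segal $n$-precategories of Simpson [Sim], the $\Theta_n$-spaces of Rezk [Rez], and the $n$-quasi-categories of Ara [Ara]. Their underlying ∞-categories are equivalent, by [BSP] and [Ara]. Some of the known comparisons preserve products, while others pass through model categories which are not cartesian. Corollary 6.2 needs no information about how a comparison was obtained.

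**Corollary 7.1.** *Any two cartesian model categories presenting the ∞-category of $(\infty,n)$-categories are joined by a zigzag of cartesian Quillen equivalences.* ∎

Such a zigzag also compares the internal Hom objects. Suppose $G:M\to M'$ is a cartesian Quillen equivalence with right adjoint $G^*$. By adjunction, the isomorphism $G(Z\times X)\cong GZ\times GX$ gives a natural isomorphism

$$G^*\,\underline{\mathrm{Hom}}_{M'}(GX,Y)\ \cong\ \underline{\mathrm{Hom}}_M(X,G^*Y).$$

For $X$ cofibrant and $Y$ fibrant, this identifies the $(\infty,n)$-categories of functors computed in the two models.
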